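\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\LL}{\mathbf L}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Waves of positive mass do not disperse]{Waves of positive mass do not disperse: the Burgers--Poisson and Whitham equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35B40; Secondary: 35L67, 35Q53}
\keywords{Burgers--Poisson equation, Whitham equation, entropy solutions, large time behavior, monotonicity formula}

\begin{abstract}
We prove that a weak entropy solution of the Burgers--Poisson equation with positive mass and a finite first moment on the right never decays, whatever its size and whether or not it breaks. Either waves above a universal height keep appearing ahead of the fastest linear wave, or a wave of fixed height advances at supersonic speed for all large times. For small data the second alternative always holds. The result extends to a general class of dispersion relations, including that of the Whitham equation. It rests on a new monotonicity formula and uses no integrability.
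\end{abstract}

\maketitle

\section{Introduction}

The Burgers--Poisson (or Fornberg--Whitham) equation is the nonlocal balance law
\begin{equation}\label{BP}
u_t+\Big(\frac{u^2}{2}\Big)_x=[G*u]_x,\qquad G(x)=-\frac12e^{-|x|},\qquad u(0,\cdot)=\bar u .
\end{equation}
It is the case $m(\xi)=(1+\xi^2)^{-1}$ of Whitham's family of shallow water models \cite{W,FW},
\begin{equation}\label{WH}
u_t+\Big(\frac{u^2}{2}\Big)_x+\partial_x m(D)u=0,\qquad u(0,\cdot)=\bar u,
\end{equation}
where $D=-i\partial_x$. The choice $m(\xi)=\sqrt{\tanh\xi/\xi}$ gives the Whitham equation. In both cases linear waves have group velocity at most $1$, and we call larger speeds supersonic.

Smooth solutions of \eqref{BP} can break \cite{SW,BNR}. Global weak entropy solutions were constructed in \cite{FS} for BV data, and Grunert and Nguyen \cite{GN} proved existence, uniqueness and stability in $\LL^1(\R)$. Much less is known about where these solutions go as $t\to\infty$; see \cite{HO} for numerical evidence and open questions. Integrable solutions of Burgers' equation decay like $t^{-1/2}$ \cite{L}. Solutions of the linear part of \eqref{BP} decay too, and so do small solutions of the viscous equation \cite{FI}. On the other hand there are supersonic solitary waves, whose existence and stability are studied in \cite{EGW,ZXL,DLL}.

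The physical expectation, going back to Scott Russell, is that \emph{every} heap of water gives birth to a permanent wave. For the Korteweg--de Vries equation this follows from inverse scattering: a localized datum of positive mass has a bound state \cite{S}, and every bound state produces a soliton \cite{ES}. Without integrability, persistence is known near solitary waves, and for unbroken solutions whose Hamiltonian has the sign found on solitary waves. A small localized heap satisfies neither condition. We are not aware of an earlier result covering general data of positive mass for a non-integrable equation of this type. Our main theorem provides one.

\begin{theorem}\label{thm1}
There are absolute constants $\ve_0,\ve_1>0$ with the following property. Let $\bar u\in\LL^1(\R)$ satisfy
\[
\int_\R\bar u\,dx>0\qquad\text{and}\qquad\int_0^\infty x|\bar u(x)|\,dx<\infty,
\]
and let $u$ be the weak entropy solution of \eqref{BP}. Then $u$ does not tend to zero uniformly, not even in the region $x\ge t$. More precisely, at least one of the following holds.
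\begin{itemize}
\item[(i)] $\displaystyle\limsup_{t\to\infty}\norm{u(t,\cdot)}_{\LL^\infty([t,\infty[)}\ge\ve_0$.
\item[(ii)] There are $c>1$ and $\delta>0$ such that
\[
\esssup_{x\ge ct}u(t,x)\ge\delta\qquad\text{for all large }t .
\]
\end{itemize}
If $\norm{\bar u}_{\LL^1}\le\ve_1$ or $\norm{\bar u}_{\LL^2}\le\ve_1$, then {\rm(ii)} holds.
\end{theorem}

The mechanism does not depend on the particular kernel. For \eqref{WH} we assume:
\begin{itemize}
\item[(A)] $m$ is smooth, real and even, with $m(0)=1$. The derivatives of order $\ge1$ of $\omega(\xi)=\xi m(\xi)$ are bounded, and $\omega'(\xi)\le1-c\min\{\xi^2,1\}$ for some $c>0$.
\end{itemize}
This covers the Whitham equation and all the symbols $(1+\xi^2)^{-s/2}$ with $s>0$.

\begin{definition}\label{def}
A function $u\in C([0,\infty[,\LL^2(\R))\cap\LL^\infty([0,\infty[\times\R)$ with $u(0,\cdot)=\bar u$ is a {\bf bounded entropy solution} of \eqref{WH} if $g:=-\partial_xm(D)u$ belongs to $\LL^\infty_{loc}([0,\infty[,\LL^2(\R))$ and
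\[
\eta(u)_t+q(u)_x\le\eta'(u)\,g
\]
in distributions, for every convex $\eta\in C^2(\R)$ and $q'(u)=u\eta'(u)$.
\end{definition}

For the Whitham equation this includes every bounded global solution in $C([0,\infty[,H^1(\R))$.

\begin{theorem}\label{thm2}
Assume {\rm(A)}. There is $\ve_0>0$, depending only on $m$, such that every bounded entropy solution of \eqref{WH} with $\int_0^\infty x\bar u^2dx<\infty$ satisfies {\rm(i)}, {\rm(ii)} or
\begin{itemize}
\item[(iii)] $\displaystyle\lim_{t\to\infty}\int_\R\big(x-t-\ve\sqrt t\,\big)_+\,u^2(t,x)\,dx=0$ for every $\ve>0$.
\end{itemize}
If in addition $\bar u\in\LL^1(\R)$ and $\int\bar u\,dx>0$, then {\rm(i)} or {\rm(ii)} holds.
\end{theorem}

For a Burgers N-wave of positive mass, the integral in (iii) tends to a positive constant when $\ve$ is small. So there is a gap: ahead of the line $x=t$, a solution either persists or decays faster than an N-wave. We also show that the persistent wave in Theorem~\ref{thm1} is not a shock. Along a sequence of times it converges to a nonzero Lipschitz solution which exists for all times and conserves energy (Theorem~\ref{thm3}). We do not prove that this limit is a solitary wave. We also leave open the case of zero mass, and whether (ii) holds for all large data of positive mass.

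The proof follows the Hamiltonian in the frame moving with speed $1$,
\[
H=\int\frac{u^3}{6}-\frac12\,u\,\big(1-m(D)\big)u\ dx .
\]
It is negative for linear waves, which fall behind, and positive for solitary waves, which run ahead. We show that its flux is positive for \emph{all} functions of small amplitude, up to a lower order error (Proposition~\ref{flux}), and that weak shocks can only increase it. Hence the part of $H$ ahead of the line $x=t$ is almost nondecreasing. A virial argument shows that positive mass makes this part exceed all future errors at some finite time.

Localized conservation laws of this kind go back to Kato \cite{K} and Martel and Merle \cite{MM}. There the cutoff moves faster than the local amplitude, so that a quadratic term dominates. This is unavailable on the sonic line. Tao \cite{T} used the flux of the Hamiltonian in a monotonicity formula for the defocusing generalized KdV equation; the inequality we need is for the focusing sign. The positivity of the mass flux, used in our last step, was exploited by Mu\~noz and Ponce \cite{MP}.

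Section~\ref{sec:2} contains the weighted balance laws and the flux inequality. Theorem~\ref{thm2} is proved in Section~\ref{sec:3}. In Section~\ref{sec:4} we return to \eqref{BP}, deduce Theorem~\ref{thm1} and construct the limiting wave.

\section{Weighted balance laws and some a priori estimates}\label{sec:2}

We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $\LL^2(\R)$. Let $\mathcal S$ be the class of smooth symbols which are bounded together with all their derivatives.

\medskip\noindent
{\bf 1. The sonic frame.} Set
\[
p(\xi)=1-m(\xi),\qquad \Omega(\xi)=\xi p(\xi),\qquad L=p(D).
\]
Since $\Omega'=1-\omega'$ and $p(\xi)=\int_0^1\Omega'(\sigma\xi)\,d\sigma$, assumption (A) implies that $p$ and $\Omega'$ are even, belong to $\mathcal S$, and are comparable to $\min\{\xi^2,1\}$. Rescaling $t$ and $x$ by the same factor, we may assume that
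\[
p(\xi)=\xi^2+O(\xi^4),\qquad\Omega'(\xi)=3\xi^2+O(\xi^4).
\]
In Sections~\ref{sec:2} and~\ref{sec:3} we replace $x$ by $x-t$. The equation becomes
\begin{equation}\label{sonic}
u_t+\Phi_x=0,\qquad\Phi=\frac{u^2}2-Lu .
\end{equation}

\medskip\noindent
{\bf 2. Weights and commutators.} Define $\Psi$ and $\Gamma$ by
\[
\Psi'(s)=c\,(1+s^2)^{-50},\qquad\Gamma'=\Psi,\qquad\Psi(-\infty)=\Gamma(-\infty)=0,\qquad\Psi(\infty)=1 .
\]
Then $s_+\le\Gamma(s)\le s_++C$, and $\Gamma(s)-s\Psi(s)$ is bounded. Given a center $Y\in\R$ and a width $\ell\ge1$, put
\[
s=\frac{x-Y}{\ell},\qquad h=\frac1\ell .
\]
A \emph{weight} is a function $\theta(x)=\Theta(s)>0$ such that $\Theta^2$ is a constant multiple of $\Psi'$, $\Psi$ or $\Gamma$. It satisfies
\begin{equation}\label{temp}
|\Theta^{(j)}(s')|\le C_j\,\Theta(s)\,(1+|s-s'|)^{50},\qquad j\ge0 .
\end{equation}
We write $\norm f_\theta=\norm{\theta f}$. A \emph{cutoff} is one of the functions $\vp=\Psi(s)$ and $\vp=\ell\,\Gamma(s)$. For a cutoff, both $\sqrt\vp$ and $\sqrt{\vp_x}$ are weights. We set
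\[
B_\vp=[\partial_xL,\vp].
\]

\begin{lemma}\label{comm}
Let $a\in\mathcal S$ and let $\theta$ be a weight. With constants independent of $Y$ and $\ell$, the following hold for real $f$ with $\norm f_\theta<\infty$:
\begin{align}
&\norm{a(D)f}_\theta\le C\norm f_\theta,\label{c1}\\
&\norm{[a(D),\theta]f}\le Ch\norm{a'(D)f}_\theta+Ch^2\norm f_\theta\le Ch\norm f_\theta,\label{c2}\\
&\int\theta^2f\,a(D)f\,dx=\langle\theta f,a(D)\theta f\rangle+O(h^2)\norm f_\theta^2\quad\text{if $a$ is real and even},\label{c3}\\
&h\norm{a(D)f}_\theta\le\delta\norm{Lf}_\theta+C_\delta h^2\norm f_\theta\quad\text{for every $\delta>0$, if $a(0)=0$}.\label{c4}
\end{align}
If $\vp$ is a cutoff and $\theta^2=\vp_x$, then
\begin{equation}\label{c5}
B_\vp=\theta\,\big(\Omega'(D)+h^2\mathcal R\big)\,\theta,\qquad\norm{\mathcal R}_{\LL^2\to\LL^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $k(x-x')$ be the kernel of $a(D)$. Suppose that all derivatives of $b(s,s')$ are $O((1+|s-s'|)^n)$ for some fixed $n$. Then the operator with kernel $b(s,s')k(x-x')$ is bounded on $\LL^2$, uniformly in $Y$ and $\ell$. Indeed, $k(z)=(1+z^2)^{-n}k_n(z)$, where $k_n$ is the kernel of the symbol $(1-\partial_\xi^2)^na$. So the operator has an amplitude with bounded derivatives of all orders, and the Calder\'on--Vaillancourt theorem \cite{CV} applies.

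Taking $b=\Theta(s)/\Theta(s')$ gives \eqref{c1}. By \eqref{temp} and Taylor's formula there are functions $b_1,b_2,b_3$ of the above kind such that
\begin{align*}
\theta(x')-\theta(x)&=\theta'(x)(x'-x)+h^2(x'-x)^2\,b_1\,\theta(x'),\\
\tfrac12\big(\theta^2(x)+\theta^2(x')\big)&=\theta(x)\theta(x')\big[1+h^2(x'-x)^2b_2\big],\\
\vp(x')-\vp(x)&=\theta(x)\theta(x')(x'-x)\big[1+h^2(x'-x)^2b_3\big].
\end{align*}
In the last two brackets the first order terms vanish by symmetry in $(x,x')$. Multiplying a kernel by $x'-x$ replaces its symbol $a$ by $-ia'$, and $\partial_xL$ has symbol $i\Omega$. This yields \eqref{c2}, \eqref{c3} and \eqref{c5}.

If $a(0)=0$, then $h|a|\le Ch\sqrt p\le\delta p+C_\delta h^2$. Plancherel's theorem and \eqref{c2} give
\begin{gather*}
h\norm{a(D)f}_\theta\le\delta\norm{L(\theta f)}+C_\delta h^2\norm f_\theta,\\
\norm{L(\theta f)}\le\norm{Lf}_\theta+Ch\norm{p'(D)f}_\theta+Ch^2\norm f_\theta .
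\end{gather*}
The first inequality with $a=p'$ and $\delta$ small turns the second into $\norm{L(\theta f)}\le2\norm{Lf}_\theta+Ch^2\norm f_\theta$. This proves \eqref{c4}.
\end{proof}

\noindent
{\bf 3. Balance laws.} Define
\begin{gather*}
Q_\vp=\frac12\int\vp\,u^2dx,\qquad H_\vp=\int\vp\Big(\frac{u^3}6-\frac12uLu\Big)dx,\\
J_\vp=\frac12\Big\langle\Phi,\ \frac12\vp_xu^2-B_\vp u\Big\rangle .
\end{gather*}
Since $p\ge0$, \eqref{c3} shows that for every cutoff
\begin{equation}\label{Hup}
H_\vp\le\frac16\int\vp\,u^3dx+Ch^2Q_\vp .
\end{equation}

\begin{lemma}\label{bal}
Let $u$ be a bounded entropy solution with $\int x_+\bar u^2dx<\infty$. Then, with constants depending on $u$,
\begin{equation}\label{moment}
\norm{u(t)}\le\norm{\bar u},\qquad\int x_+u^2(t,x)\,dx\le C(1+t).
\end{equation}
Let $\vp$ be a cutoff whose center and width are Lipschitz functions of $t\in[t',t'']$. Then
\begin{equation}\label{balQ}
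Q_\vp\Big|_{t'}^{t''}\le\int_{t'}^{t''}\Big[Q_{\vp_t}+\frac13\int\vp_xu^3dx-\frac12\langle u,B_\vp u\rangle\Big]dt .
\end{equation}
If moreover $u\le1$ on $]t',t''[\,\times\,]0,\infty[$, then
\begin{equation}\label{balH}
H_\vp\Big|_{t'}^{t''}\ge\int_{t'}^{t''}\big[H_{\vp_t}+J_\vp\big]dt-C\sup_{[t',t'']\times]-\infty,0]}\vp .
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\in C^2$ let $\mu_\eta=\eta(u)_t+q(u)_x-\eta'(u)g$, where in the present frame $q'=(u-1)\eta'$. Then $\mu:=-\mu_{u^2/2}$ is a nonnegative measure. As $\langle u,g\rangle=0$, integration in $x$ shows that $\norm{u(t)}$ is nonincreasing and that $\mu$ has total mass at most $\frac12\norm{\bar u}^2$. Since $Cu^2/2\pm\eta$ is convex on the range of $u$ for large $C$, we also have $|\mu_\eta|\le C\mu$.

Assume first that $\vp\ge0$ is bounded, being a cutoff or the difference of a cutoff and one of its translates to the right. Test $\mu\ge0$ with $\vp$ and use
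\[
\langle\vp u,g\rangle=\tfrac12\langle u,[\partial_xm(D),\vp]u\rangle=\tfrac12\int\vp_xu^2dx-\tfrac12\langle u,B_\vp u\rangle .
\]
This gives \eqref{balQ}.

Next let $\eta=u^3/6-u^2/2$, so that $q=\frac12\eta'(u)^2$ and $\Phi=\eta'(u)+m(D)u$. We have
\[
H_\vp=\int\vp\,\eta(u)\,dx+\tfrac12\langle u,Su\rangle,\qquad S=\tfrac12\big(\vp\,m(D)+m(D)\vp\big).
\]
The function
\[
\partial_xSu=\vp_x\,m(D)u-\vp g-\tfrac12\big(B_\vp u-\vp_xLu\big)
\]
belongs to $\LL^2$. Mollifying \eqref{sonic} in $x$, we therefore find
\[
\frac{d}{dt}\,\frac12\langle u,Su\rangle=\frac12\langle u,S_tu\rangle+\langle\partial_xSu,\Phi\rangle .
\]
Add to this the identity obtained by testing $\mu_\eta$ with $\vp$. The terms $\pm\int\vp\eta'(u)g$ cancel, and $-\int\vp g\,m(D)u=-\frac12\int\vp_x(m(D)u)^2$. Apart from $H_{\vp_t}$ and $\int\vp\,d\mu_\eta$, what remains is
\[
\frac12\int\vp_x\Phi^2dx-\frac12\langle B_\vp u-\vp_xLu,\Phi\rangle=J_\vp .
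\]
Since $\eta$ is concave on $u\le1$, we have $\mu_\eta\ge0$ where $x>0$, while $|\mu_\eta|\le C\mu$ everywhere. This proves \eqref{balH} for bounded $\vp$.

Apply \eqref{balQ} to $\Gamma(x)-\Gamma(x-R)$. By \eqref{c5} the integrand is bounded uniformly in $R$, and $R\to\infty$ gives \eqref{moment}. Finally, if $\vp=\ell\,\Gamma(s)$, apply both inequalities to $\vp(t,x)-\vp(t,x-R)$. The terms containing the translate tend to zero as $R\to\infty$, by \eqref{moment}, Lemma~\ref{comm} and dominated convergence.
\end{proof}

\noindent
{\bf 4. A pointwise inequality.} For long waves, $J_\vp$ reduces to the integral of $\vp_x(\frac18u^4+u^2u_{xx}+\frac32u_{xx}^2)$. As a quadratic form in $(u^2,u_{xx})$ this is indefinite. It becomes positive after adding a suitable total derivative, which is not a polynomial.

\begin{lemma}\label{point}
For $v\in C^2(\R)$ put $r=|v_x|^{2/3}$ and
\[
N=v_x\Big(-\frac14v^2+\frac{39}{100}\,vr-\frac{87}{140}\,r^2\Big).
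\]
There is an absolute constant $c_1\in\,]0,1[$ such that
\begin{equation}\label{pw}
\frac18v^4+v^2v_{xx}+\frac32v_{xx}^2+N_x\ \ge\ c_1\big(v^4+r^4+v_{xx}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
$N$ is a $C^1$ function of $(v,v_x)$, and $v_x^2=r^3$. Hence the left-hand side equals
\[
\frac32v_{xx}^2+Zv_{xx}+\frac18v^4-\frac12vr^3+\frac{39}{100}r^4,\qquad Z=\frac{15v^2+13vr-29r^2}{20}.
\]
Completing the square, this is $\frac32(v_{xx}+Z/3)^2+E/2400$, where
\begin{align*}
E&=300v^4-1200vr^3+936r^4-(15v^2+13vr-29r^2)^2\\
&=75v^4-390v^3r+701v^2r^2-446vr^3+95r^4\\
&=3\,(5v^2-13vr+5r^2)^2+4r^2\,(11v^2-14vr+5r^2).
\end{align*}
The last quadratic form has discriminant $196-220<0$. So the left-hand side of \eqref{pw} is positive unless $v=r=v_{xx}=0$, and the claim follows by homogeneity.
\end{proof}

\noindent
{\bf 5. Positivity of the flux.} The next estimate is the heart of the paper. It requires no regularity and no smallness in $\LL^2$.

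\begin{proposition}\label{flux}
There are constants $\ve_0,h_0,c_0,C>0$, depending only on $m$, such that
\[
J_\vp\ \ge\ c_0\int\vp_x\big(u^4+(Lu)^2\big)dx-Ch^4\int\vp_xu^2dx
\]
for every cutoff with $h\le h_0$ and every $u\in\LL^2(\R)$ with $\norm u_{\LL^\infty}\le\ve_0$.
\end{proposition}

\begin{proof}
The symbol $b=\Omega'/p$ belongs to $\mathcal S$, has a positive lower bound, and satisfies $b(0)=3$. Choose an even $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. If its support is small enough, there is $c_2>0$ such that
\begin{equation}\label{symb}
b\ge(3-c_1)\,e^2+c_2\quad\text{on }\R,\qquad\text{where } e(\xi)=\frac{\chi(\xi)\,\xi^2}{p(\xi)} .
\end{equation}
Let $\theta^2=\vp_x$ and
\[
z=Lu,\qquad v=\chi(D)u,\qquad r=|v_x|^{2/3},\qquad\mathcal D=\int\theta^2\big(v^4+r^4+z^2\big)dx .
\]
Then $v_{xx}=-e(D)z$ and $|v|+|v_x|\le C\ve_0$. Since $(1-\chi)/p\in\mathcal S$, \eqref{c1} gives
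\begin{equation}\label{uv}
\norm{v_{xx}}_\theta\le C\norm z_\theta,\qquad\norm{u^2-v^2}_\theta\le C\ve_0\norm z_\theta .
\end{equation}
In particular $\norm{u^2}_\theta^2+\norm\Phi_\theta^2\le C\mathcal D$. We call a quantity \emph{negligible} if, for every $\delta>0$, its absolute value is at most
\[
\big(C\ve_0^{2/3}+Ch+\delta\big)\mathcal D+C_\delta h^4\norm u_\theta^2 .
\]

Since $\Omega''(0)=0$, the estimates \eqref{c5}, \eqref{c2} and \eqref{c4} imply
\[
\norm{\theta^{-1}B_\vp u-\theta\,\Omega'(D)u}\le\delta\norm z_\theta+C_\delta h^2\norm u_\theta .
\]
As $\Omega'(D)u=b(D)z$, we conclude that up to a negligible term $J_\vp$ equals
\begin{equation}\label{main}
\int\theta^2\Big[\frac18u^4-\frac14u^2\,(1+b)(D)z+\frac12z\,b(D)z\Big]dx .
\end{equation}
By \eqref{uv}, replacing $u^2$ with $v^2$ in \eqref{main} also costs a negligible term.

Consider the middle term. The symbol $1+b-4e$ is even and vanishes at $0$, so it equals $\xi^2d(\xi)$ with $d\in\mathcal S$. Thus
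\[
-\frac14\int\theta^2v^2(1+b)(D)z\,dx=\int\theta^2v^2v_{xx}\,dx+\frac14\int(\theta^2v^2)_{xx}\,d(D)z\,dx .
\]
The last integral is negligible by \eqref{c1}, because
\[
|(\theta^2v^2)_{xx}|\le C\theta^2\big(|vv_{xx}|+v_x^2+h^2v^2\big)\le C\theta^2\big(\ve_0|v_{xx}|+\ve_0^{2/3}r^2+h^2v^2\big).
\]
For the third term of \eqref{main}, \eqref{c2}, \eqref{symb} and Plancherel's theorem give
\[
\int\theta^2z\,b(D)z\,dx\ge(3-c_1)\norm{v_{xx}}_\theta^2+(c_2-Ch)\norm z_\theta^2 .
\]
Lemma~\ref{point} now yields, up to negligible terms,
\[
J_\vp\ge c_1\int\theta^2(v^4+r^4)\,dx+\frac{c_2}2\norm z_\theta^2+\int(\theta^2)_xN\,dx .
\]
The last integral is negligible as well. Indeed $|(\theta^2)_x|\le Ch\theta^2$, and Young's inequality gives
\[
h|N|\le Ch(|v|+r)^{7/2}\le\delta(v^4+r^4)+C_\delta h^2\big(|v|^3+v_x^2\big).
\]
For any $\delta'>0$ we have $h^2|v|^3\le\delta'v^4+C_{\delta'}h^4v^2$ and, by \eqref{c4} with the symbol $\xi\chi(\xi)$,
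\[
h^2\norm{v_x}_\theta^2\le\delta'\norm z_\theta^2+C_{\delta'}h^4\norm u_\theta^2 .
\]
Choosing $\delta$, $\ve_0$ and $h_0$ small, we obtain $J_\vp\ge\frac12\min\{c_1,c_2/2\}\mathcal D-Ch^4\norm u_\theta^2$. This proves the proposition.
\end{proof}

\noindent
{\bf 6. The energy flux.} There is a constant $C_1$, depending only on $m$, such that for $\vp=\ell\,\Gamma(s)$ and $\psi=\vp_x=\Psi(s)$,
\begin{equation}\label{eflux}
\frac13\int\psi u^3dx-\frac12\langle u,B_\vp u\rangle\le2H_\psi+C_1\int\psi\,(Lu)^2dx+Ch^2Q_\psi .
\end{equation}
To see this, let $\theta^2=\psi$. By \eqref{c3} and \eqref{c5}, the left-hand side minus $2H_\psi$ equals $\langle\theta u,(p-\frac12\Omega')(D)\theta u\rangle+O(h^2)Q_\psi$. The symbol $p-\frac12\Omega'$ is bounded, and nonpositive near $\xi=0$. So it is at most $Cp^2$. Finally $\norm{L(\theta u)}\le\norm{Lu}_\theta+Ch\norm u_\theta$ by \eqref{c2}.

We set $A=C_1/c_0$ and decrease $\ve_0$ so that $\ve_0\le\min\{1,1/A\}$.

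\section{Persistence of waves of positive mass}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We work in the sonic frame, and constants may now depend on $u$. Assume that (i) fails. Then there is $t_1$ such that
\[
|u(t,x)|\le\ve_0\qquad\text{for } t\ge t_1,\ x>0 .
\]
All cutoffs below have width $\ell=\tau^{1/3}$ and center $Y\ge\tau^{2/5}$, for some large $\tau$. For $x\le0$ we then have $s\le-\tau^{1/15}$, and so
\begin{equation}\label{left}
\vp+\vp_x\le C\tau^{-6}\qquad\text{for } x\le0 .
\end{equation}
Let $\theta^2=\vp_x$. By Lemma~\ref{comm}, every term in Proposition~\ref{flux} is Lipschitz continuous with respect to $\norm\cdot_\theta$ on bounded subsets of $\LL^2\cap\LL^\infty$. Applying that proposition to $u\mathbf 1_{\{x>0\}}$ and using \eqref{left}, we get for $t\ge t_1$
\begin{equation}\label{J}
J_\vp\ge c_0\int\vp_x\big(u^4+(Lu)^2\big)dx-C\tau^{-4/3}\int\vp_xu^2dx-C\tau^{-3}.
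\end{equation}

\medskip\noindent
{\bf 1. Almost monotonicity.} For large $T\ge t_1$ and $y\ge0$ define
\[
\psi^{T,y}(t,x)=\Psi\Big(\frac{x-y-\tau^{2/5}}{\tau^{1/3}}\Big),\qquad\tau=\max\{t,T\}.
\]
We claim that there is $C_*$, independent of $T$ and $y$, such that $\psi=\psi^{T,y}$ satisfies
\begin{equation}\label{mono}
H_\psi(t'')\ge H_\psi(t')-C_*T^{-7/5}\qquad\text{for all } t_1\le t'\le t''.
\end{equation}
Indeed, $|\psi_t|\le\kappa\,\psi_x$ with $\kappa=C\tau^{-3/5}(1+|s|)$. By Young's inequality,
\[
\kappa\big(|u|^3+|u||Lu|\big)+C\tau^{-4/3}u^2\le c_0\big(u^4+(Lu)^2\big)+C\big(\kappa^4+\tau^{-8/3}\big).
\]
Since $\int(1+|s|)^4\psi_x\,dx\le C$, \eqref{J} gives $H_{\psi_t}+J_\psi\ge-C\tau^{-12/5}$. Integrating in time and using \eqref{balH} and \eqref{left}, we obtain \eqref{mono}.

\medskip\noindent
{\bf 2. An excess of $H$ produces a supersonic wave.} Suppose that
\begin{equation}\label{excess}
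H_{\psi^{T,y}}(t)>C_*T^{-7/5}\qquad\text{for some large $T$, some $y\ge0$ and some } t\in[t_1,T].
\end{equation}
We show that (ii) holds. Write $\psi=\psi^{T,y}$. By \eqref{mono} there is $\delta_0>0$ such that $H_\psi(t)\ge\delta_0$ for all $t\ge T$. By \eqref{Hup} and the Cauchy--Schwarz inequality, for large $t$,
\[
\int\psi u^3dx\ge\delta_0,\qquad\text{and hence}\qquad\int\psi u^4dx\ge\frac{\delta_0^2}{\norm{\bar u}^2}.
\]
Let $\vp=\ell\,\Gamma(s)$ be the cutoff with $\vp_x=\psi$. As $\Gamma-s\Psi$ is bounded, $|\vp_t|\le Ct^{-3/5}$, and so $H_{\vp_t}\to0$. It follows from \eqref{balH} and \eqref{J} that, for some $\delta_1>0$,
\[
H_\vp(t)\ge\delta_1t\qquad\text{for all large } t .
\]
On the other hand $\vp\le x_++Ct^{1/3}$, so $Q_\vp\le Ct$ by \eqref{moment}. Splitting the integral in \eqref{Hup} at $x=\gamma t$, we find
\[
\delta_1t\le C\gamma t+Ct\,\esssup_{x\ge\gamma t}u_+(t,x)+o(t),
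\]
with $C$ independent of $\gamma>0$. For small $\gamma$ this is (ii), with $c=1+\gamma$ in the original frame.

\medskip\noindent
{\bf 3. Without an excess the energy ahead decays.} From now on assume that \eqref{excess} fails. Fix $\ve>0$. For large $T$ set
\[
R=\ve\sqrt T,\qquad\ell=T^{1/3},\qquad Y(t)=\frac R2\Big(1+\frac tT\Big),\qquad t_1\le t\le T .
\]
Let $\vp=\ell\,\Gamma(s)$ and $\psi=\vp_x$. Then $\vp_t=-\dot Y\psi$ with $\dot Y=R/(2T)$. At each time $t\in[t_1,T]$ the function $\psi$ coincides with $\psi^{T,y}$ for $y=Y(t)-T^{2/5}\ge0$. Hence $H_\psi(t)\le C_*T^{-7/5}$.

Consider the functional
\[
F=Q_\vp-AH_\vp .
\]
Combine \eqref{balQ} and \eqref{eflux} with \eqref{balH} and \eqref{J}. By the choice of $A$ the terms containing $(Lu)^2$ cancel, and we get
\[
F(T)-F(t_1)\le\int_{t_1}^T\Big[-\big(\dot Y-CT^{-2/3}\big)Q_\psi+(2+A\dot Y)H_\psi+CT^{-3}\Big]dt+CT^{-6}.
\]
Since $T^{-2/3}=o(\dot Y)$ and $\dot Y\to0$, this gives for large $T$
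\begin{equation}\label{F}
F(T)+\frac R{4T}\int_{t_1}^TQ_\psi\,dt\le F(t_1)+CT^{-2/5}.
\end{equation}

At time $t_1$ we have $\vp\le C(1+x_+)$, and $\vp\to0$ pointwise as $T\to\infty$. By \eqref{c1}, \eqref{moment} and dominated convergence,
\[
|F(t_1)|\le CQ_\vp(t_1)\to0 .
\]
At time $T$, \eqref{Hup}, \eqref{left} and $A\ve_0\le1$ give $F(T)\ge\frac12Q_\vp(T)-CT^{-6}$. Moreover $\vp(T,x)\ge(x-R)_+$, and $\psi\ge\frac12$ for $x\ge R$. As $R/T=\ve^2/R$, we deduce from \eqref{F} that, as $T\to\infty$,
\begin{equation}\label{decay}
\int(x-R)_+u^2(T,x)\,dx\to0,\qquad\frac1R\int_0^T\!\!\int_R^\infty u^2\,dx\,dt\to0 .
\end{equation}
Here the times $t\le t_1$ contribute only $O(1/R)$. The first limit is (iii).

\medskip\noindent
{\bf 4. Positive mass forces an excess.} Assume in addition that $\bar u\in\LL^1(\R)$, and let $M=\int\bar u\,dx$. It remains to show that \eqref{decay}, for every $\ve>0$, implies $M\le0$. The function
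\[
w(t,x)=\int_x^\infty\bar u(x')\,dx'+\int_0^t\Phi(t',x)\,dt'
\]
satisfies $w_x=-u$ and $w_t=\Phi$. Fix a nonnegative $\sigma\in C_c^\infty(]1,2[)$ with $\int\sigma=1$, and let $\sigma_R(x)=R^{-1}\sigma(x/R)$. Since $p\le C\xi^2$, we have $\norm{L\sigma_R}\le CR^{-5/2}$. Note that $TR^{-5/2}\to0$.

First keep the window $\sigma_R$ fixed. Then
\[
\int\sigma_R\,w(T)\,dx\le\int_R^\infty|\bar u|\,dx+\frac CR\int_0^T\!\!\int_R^\infty u^2\,dx\,dt+CTR^{-5/2},
\]
which tends to zero by \eqref{decay}.

Next move the window. Let $\sigma^t(x)=\sigma_R(x+3R-\beta t)$ with $\beta=3R/T$, so that $\sigma^T=\sigma_R$ and $\sigma^0$ is supported in $[-2R,-R]$. Then
\[
\frac d{dt}\int\sigma^tw\,dx=\int\sigma^t\Big(\frac{u^2}2-\beta u\Big)dx-\int u\,L\sigma^t\,dx\ge-\frac{\beta^2}2-CR^{-5/2}.
\]
Since $\int\sigma^0w(0)\,dx\to M$ and $\beta^2T=9\ve^2$, it follows that
\[
\liminf_{T\to\infty}\int\sigma_R\,w(T)\,dx\ge M-\frac92\ve^2 .
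\]
Thus $M\le\frac92\ve^2$ for every $\ve>0$. If $M>0$, then \eqref{excess} must hold, and Step~2 gives (ii).
\end{proof}

\section{Uniform bounds and limiting waves for the Burgers--Poisson equation}\label{sec:4}

We return to \eqref{BP} in the original frame. By \cite[Theorem 1.2]{GN}, every $\bar u\in\LL^1(\R)$ has a unique weak entropy solution $u\in C([0,\infty[,\LL^1(\R))$, and
\[
\norm{u(t)}_{\LL^1}\le e^t\norm{\bar u}_{\LL^1},\qquad u_x(t,\cdot)\le\frac1t+2+2t+4te^t\norm{\bar u}_{\LL^1}.
\]
The solution is the limit of a splitting scheme, which alternates Burgers' semigroup with the steps $u\mapsto u+\Delta t\,G_x*u$. These bounds grow with $t$, so we first need uniform ones.

We use Oleinik's estimate \cite{O} in the following form. Let $U$ be a bounded entropy solution of $U_t+(U^2/2)_x=g$ on $[t-\tau,t]\times\R$, where $g$ is bounded, continuous and Lipschitz in $x$, with $g_x\le\Lambda^2$. Then
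\begin{equation}\label{ole}
U_x(t,\cdot)\le\frac1\tau+\Lambda .
\end{equation}
Indeed, in the splitting scheme a Burgers step turns an upper bound $K$ for $U_x$ into $K/(1+K\Delta t)$, and a source step adds $\Lambda^2\Delta t$. The function $1/t+\Lambda$ is a supersolution of the limiting equation $\dot K=\Lambda^2-K^2$.

For \eqref{BP} we have $g_x=u+G*u\le2\norm u_{\LL^\infty}$. We also use the elementary implication
\begin{equation}\label{interp}
U_x\le K\quad\Longrightarrow\quad\norm U_{\LL^\infty}^2\le2K\norm U_{\LL^1},\qquad\norm U^3_{\LL^\infty}\le3K\norm U^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{interp}, $u$ is bounded on $[1,T]\times\R$ for every $T$, and
\begin{equation}\label{early}
\norm{u(t)}^2_{\LL^\infty}\le\frac Ct\norm{\bar u}_{\LL^1}\big(1+\norm{\bar u}_{\LL^1}\big)\qquad\text{for } 0<t\le1 .
\end{equation}
In the scheme, Burgers' semigroup does not increase the $\LL^2$ norm. A source step multiplies it by at most $(1+\Delta t^2)^{1/2}$, because $u\mapsto G_x*u$ is skew-adjoint. Hence $\norm{u(t)}$ is nonincreasing, and $\norm{u(t)}\le\norm{\bar u}$ if $\bar u\in\LL^2$.

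Let $A_T=\norm u_{\LL^\infty([1,T]\times\R)}$. By \eqref{ole} and \eqref{interp},
\[
\norm{u(t)}^3_{\LL^\infty}\le3\big(1+\sqrt{2A_T}\big)\norm{u(1)}^2\qquad\text{for } 2\le t\le T .
\]
Therefore $A_T$ is bounded independently of $T$, and $u_x$ is bounded above for $t\ge1$. The same argument with $\tau\to\infty$ shows that $A_\infty=\limsup_{t\to\infty}\norm{u(t)}_{\LL^\infty}$ satisfies $A_\infty^3\le3\sqrt{2A_\infty}\,\norm{u(1)}^2$. Thus
\begin{equation}\label{late}
A_\infty\le2\norm{u(1)}^{4/5}.
\end{equation}

Next let $\zeta(x)=\min\{x_+,R\}$. Since $|G_x|*\zeta\le\zeta+1$, the entropy inequality for $|u|$ gives
\[
\frac d{dt}\int\zeta|u|\,dx\le\frac12\norm u_{\LL^\infty}\norm u_{\LL^1}+\int(\zeta+1)|u|\,dx .
\]
By \eqref{early}, Gronwall's inequality and $R\to\infty$, we get $\int x_+|u(1,x)|\,dx<\infty$. Hence $\int x_+u^2(1,x)\,dx<\infty$. The mass is conserved, so $u(1+t,1+x)$ satisfies all the assumptions of Theorem~\ref{thm2}. This gives (i) or (ii).

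If $\norm{\bar u}_{\LL^1}$ or $\norm{\bar u}$ is small, then so is $\norm{u(1)}$, by \eqref{early} or by the monotonicity of the $\LL^2$ norm. Then \eqref{late} rules out (i).
\end{proof}

We finally describe the wave that survives.

\begin{theorem}\label{thm3}
Let $u$ be the weak entropy solution of \eqref{BP} with $\bar u\in\LL^1(\R)$. Then the jumps of $u(t,\cdot)$ tend to zero uniformly as $t\to\infty$. Under the assumptions of Theorem~\ref{thm1}, there are $t_n\to\infty$ and $x_n\ge t_n$ such that
\[
u(t_n+t,x_n+\cdot)\to U(t,\cdot)\qquad\text{locally uniformly, for every } t\in\R,
\]
where $U$ is a Lipschitz solution of the Burgers--Poisson equation on $\R^2$ and $\norm{U(t)}$ is a positive constant.
\end{theorem}

\begin{proof}
Take any $t_n\to\infty$ and $x_n\in\R$, and let $u_n(t,x)=u(t_n+t,x_n+x)$. By the previous proof, $|u_n|\le C$ and $(u_n)_x\le C$. So $u_n$ is locally bounded in BV with respect to $x$ and, by the equation, uniformly Lipschitz in time with values in $\LL^1_{loc}$. A subsequence converges in $C_{loc}(\R,\LL^1_{loc})$ to a bounded entropy solution $U$, with $U_x\le C$ and $\norm{U(t)}\le\norm{u(1)}$.

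The measure $\mu$ in the proof of Lemma~\ref{bal} is finite on $t\ge1$, and $|\mu_\eta|\le C\mu$. Hence $U$ satisfies all the entropy inequalities with equality. Then $U(-t,-x)$ is an entropy solution too, and \eqref{ole} gives $U_x\ge-C$. Thus $U$ is Lipschitz in $x$, and by the equation also in $t$. Since $U_t\in\LL^\infty(\R,\LL^2)$, we may multiply the equation by $U$ to see that $\norm{U(t)}$ is constant.

The monotone functions $u_n(t,x)-Cx$ have a continuous limit, so they converge locally uniformly. As $(t_n,x_n)$ was arbitrary, the jumps of $u(t,\cdot)$ tend to zero uniformly. Under the assumptions of Theorem~\ref{thm1} we can choose $x_n\ge t_n$ with $\inf_n|u(t_n,x_n)|>0$, and then $U(0,0)\ne0$.
\end{proof}

\end{document}
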